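\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}

\title{Undoing Truncation in High Dimensions:\\ A Dimension-Free Statistical Taylor Theorem}
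\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an efficient reduction from statistics with truncated samples to statistics without truncation, which uses no parametric model. Let $P$ have an analytic density with respect to the Gaussian measure on $\R^d$, or an analytic log-density on the cube, with dimension-free bounds on the directional derivatives. Let $S$ be any set of constant measure, given by a membership oracle. In time polynomial in $d$, our algorithm converts one sample of $P$ conditioned on $S$ into one point with a signed weight. The weight is bounded independently of $d$, and weighted averages approximate expectations under $P$ over the \emph{whole} space.

It follows that every statistical query algorithm can be run on truncated data, and that for every class of such distributions truncation increases the sample complexity by at most a dimension-free factor. Non-parametric density estimation takes $d^{\Theta(1/\eps^2)}$ samples and time, with or without truncation. To our knowledge, the previous bounds for truncated samples were exponential in $d$. The reduction exists for a smoothness class exactly when the class is quasi-analytic, and it extends to unknown sets of bounded surface area.
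\end{abstract}

\section{Introduction}

Data are \emph{truncated} when a draw is recorded only if it falls in a survival set $S$. Estimating the underlying distribution is an old problem in statistics and econometrics \cite{Coh91,Woo85}. For parametric models it now has an algorithmic theory in high dimensions. This began with Gaussians \cite{DGTZ18} and has grown to include exponential families \cite{LWZ23} and unknown survival sets \cite{KTZ19,LMZ24,LSSW26,VW26}. Each of these algorithms is built for its model, and it is the model that predicts what happens outside $S$.

Daskalakis, Kontonis, Tzamos and Zampetakis \cite{DKTZ21} showed that smoothness can replace the model. They consider densities proportional to $e^f$ on $[0,1]^d$, where $|f|\le B$ and the partial derivatives of order $j$ are at most $M^j$. For any set $S$ of volume $\alpha$, they recover the whole density to accuracy $\eps$ from
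\[
2^{\widetilde O(d^4M/\alpha^2+Bd)}\cdot(1/\eps)^{O(d+\log(1/\alpha))}
\]
truncated samples. They ask whether extrapolation can be made as cheap as estimation from untruncated samples.

So the efficient algorithms need a model, and the model-free algorithm is exponential in the dimension. This paper gives a method that is both model-free and efficient. We show that truncation can be removed by preprocessing, one sample at a time, before any estimator is chosen. The preprocessing needs only the set $S$ and a bound on the smoothness, and its statistical cost does not depend on $d$. For fixed accuracy and growing dimension, this answers the question of \cite{DKTZ21} affirmatively.

The main tool is an algorithm that passes a random line through a given sample, so that $S$ occupies a constant fraction of the line. This reduces extrapolation in $\R^d$ to interpolation in one variable. It takes the place of the Carbery--Wright inequality \cite{CW01}, which underlies much of the work above and applies only to polynomials.

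\medskip
\noindent\textbf{Further Related Work.}
Kalavasis, Zadik and Zampetakis \cite{KZZ24} extend the polynomial comparison of \cite{DKTZ21} to general distribution shifts. Stable extrapolation of analytic functions of one variable is studied in \cite{DT19,BDM19}. Adcock, Brugiapaglia and Wang \cite{ABW26} extrapolate from a cube to larger boxes in infinitely many variables, assuming that the influence of the variables decays. Our classes are isotropic and our sets are arbitrary. Quantitative forms of quasi-analyticity go back to Bang (see \cite{NSV04}), and Koehler and Wu \cite{KW25} use them for polynomial approximation in learning theory.

Decomposing a measure into one-dimensional \emph{needles} is a classical proof technique \cite{KLS95,Kla17}. It yields dimension-free inequalities for polynomials and analytic functions \cite{CW01,Bru01,NSV02}. Our needles come from Eldan's stochastic localization \cite{Eld13}. The idea of steering that process so as to preserve one integral until a single direction remains appears in Eldan, Koehler and Zeitouni \cite{EKZ22}; see also \cite[Section 4.2]{KV25}. We use the interpretation of the process as a sequence of noisy observations \cite{EM22}. What we add is a discrete version that runs from a given point with membership queries only, and its use as a statistical reduction. Concentration of measure was made algorithmic in the same oracle model in \cite{EMM20}.

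\subsection{Our Results and Techniques}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, let $P$ have density $p$ with respect to $\gamma$, and let $P_S$ be $P$ conditioned on $S$. We assume that the directional derivatives of $p$ of order $j$ are at most $M_j$ in mean square. The sequence $(M_j)$ is \emph{quasi-analytic} if $\sum_j M_{j-1}/M_j=\infty$. Three standard cases are $M_j=BA^j(j!)^s$ with $s=0,\frac12,1$.

\begin{informal}[Undoing Truncation, Theorem~\ref{thm:main}]
Let $(M_j)$ be quasi-analytic and $\gamma(S)\ge\alpha$. There are a number $W$, independent of $d$, and an algorithm with running time polynomial in $d$ and $W$, that maps $y\sim P_S$ to a point $x\in\R^d$ and a weight $w\in[-W,W]$. For every test function $|\phi|\le1$,
\[
\left|\frac{\E[w\,\phi(x)]}{\E[w]}-\E_P[\phi]\right|\le\eps .
\]
\end{informal}

The table gives the size of $W$ in the standard cases, together with a non-parametric family that each case covers (Proposition~\ref{prop:examples}).

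\begin{center}
\begin{tabular}{c|l|l}
$s$ & Example & $W$\\ \hline
$0$ & arbitrary mixtures of $\cN(\theta,I)$ over a bounded set of means & $\eps^{-1-o(1)}$\\
$1/2$ & any law with bounded $\chi^2$-divergence from $\gamma$, plus noise & $\eps^{-O(\log\log(1/\eps))}$\\
$1$ & analytic log-densities on $[0,1]^d$, after a change of variables & $\exp(\eps^{-o(1)})$
\end{tabular}
\end{center}

The smoothness hypothesis cannot be weakened. If $(M_j)$ is not quasi-analytic, then $P_S$ does not determine $P$. For $s=0$, the algorithm estimates a probability under $P$ from $\eps^{-4-o(1)}$ truncated samples in every dimension, and the exponent $4$ is optimal already on the line (Theorem~\ref{thm:limits}).

\begin{informal}[Transferring Algorithms, Theorems~\ref{thm:sq} and~\ref{thm:class}]
Every statistical query algorithm for $P$ can be run on samples of $P_S$, with a number of samples per query that does not depend on $d$. Every class of smooth distributions that is learnable to accuracy $\eps$ from $n$ untruncated samples is learnable to accuracy $8\eps$ from $Cn$ truncated samples, where $C$ depends on neither $d$ nor the class.
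\end{informal}

\begin{informal}[Density Estimation, Theorems~\ref{thm:estimation} and~\ref{thm:unknown}]
For fixed $\eps$ and large $d$, the class of all smooth distributions is learnable from truncated samples in time $d^{O(1/\eps^2)}$. Even without truncation, $d^{\Omega(1/\eps^2)}$ samples are necessary. If $S$ is unknown and has Gaussian surface area at most $\Gamma\ge1$, then time $d^{C\Gamma^2}$ suffices, with $C$ independent of $d$.
\end{informal}

For $s=0$ the last bound is $d^{\Gamma^2\poly(1/\eps)}$. This has the same form as the bounds for Gaussians and exponential families in \cite{KTZ19,LMZ24}.

The strategy of \cite{DKTZ21} is to approximate by a multivariate polynomial and to bound how much conditioning distorts it. In high dimensions our classes are approximated in degree $D$ only to error about $D^{-1/2}$, while the distortion is exponential in $D$. We therefore approximate on lines, where the same smoothness gives a rapidly decaying error. The difficulty is to find lines that meet $S$. A line in a uniformly random direction does not work: within the bulk of $\gamma$, it changes the first coordinate by only $O(d^{-1/2})$.

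We find the line by revealing noisy linear measurements of the sample $y$. Under the prior $\gamma$, the posterior of $y$ is always an explicit Gaussian. As long as it has two wide directions, some combination of them is uncorrelated with the event $y\in S$. Measuring that combination shrinks the posterior to first order, and changes the posterior mass of $S$ only to second order. After polynomially many steps the posterior is essentially a Gaussian on a line, it has variance at most one, and it still gives mass about $\alpha$ to $S$. We then treat $y$ as one of several interpolation nodes on this line and simulate the others. The output is a fresh point of the line, weighted by the interpolation coefficient of $y$.

Two limits of scope should be stated. First, the reference measure is known, and $P$ has bounded divergence from it; \cite{DKTZ21} assume the same for the uniform measure. Second, we bound directional derivatives. A bound $M^j$ on partial derivatives gives only $(M\sqrt d)^j$ on directional ones. So we do not improve the bound of \cite{DKTZ21} on their entire class, nor its dependence on $\eps$ in fixed dimension. On log-densities with directional bounds $M^j$, where both results apply, we reduce the dependence on $d$ from exponential to polynomial.

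\section{Definitions and Preliminaries}

\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_r$ for the norm of $L^r(\gamma)$. The function $\psi(t)=(2\pi)^{-1/4}e^{-t^2/4}$ is the square root of the Gaussian density on $\R$. Algorithms use exact real arithmetic, elementary functions, Gaussian sampling and eigendecompositions. To \emph{learn $P$ to accuracy $\eps$} is to output $\widehat P$ such that $\dtv(\widehat P,P)\le\eps$ with probability at least $9/10$.

\subsection{Hermite Polynomials}

Let $(H_\nu)$ be the orthonormal Hermite basis of $L^2(\gamma)$. At most $(d+1)^D$ of its members have degree at most $D$. Let $u_n$ be the degree-$n$ component of $u$. The noise operator is $T_\rho u=\sum_n\rho^nu_n$. It satisfies $T_\rho u(x)=\E[u(x')\mid x]$, where $x,x'$ are $\rho$-correlated standard Gaussians, so it is a contraction of $L^1(\gamma)$. We use two standard facts \cite{OD14}:
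\begin{align}
\|\phi\|_4&\le3^{D/2}\|\phi\|_2\quad\text{if $\phi$ is a polynomial of degree at most $D$},\label{eq:hyper}\\
\sum_{i_1,\dots,i_j}\|\partial_{i_1}\cdots\partial_{i_j}u\|_2^2&=\sum_n j!\binom nj\|u_n\|_2^2 .\label{eq:parseval}
\end{align}
The case $j=1$ gives the Gaussian Poincar\'e inequality, and also
\begin{equation}\label{eq:stability}
\E(u(x)-u(x'))^2\le2(1-\rho)\|\nabla u\|_2^2 .
\end{equation}

\subsection{High-order Smooth Functions}

For a smooth function $p$, put $|D^jp(x)|=\sup_{|v|=1}|\partial_v^jp(x)|$, with $|D^0p|=|p|$. By a theorem of Banach \cite{Ban38}, this equals the norm of the $j$-th derivative as a multilinear form.

\begin{definition}[Smoothness Classes]
A \emph{smoothness sequence} $\bM=(M_j)_{j\ge0}$ is a non-decreasing log-convex sequence with $M_0\ge1$. It is \emph{quasi-analytic} if $\sum_{j\ge1}M_{j-1}/M_j=\infty$. The class $\cS_d(\bM)$ consists of the smooth functions $p:\R^d\to\R$ such that
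\[
\big\|\,|D^jp|\,\big\|_2\le M_j\qquad\text{for all }j\ge0 .
\]
We say that $\bM$ has \emph{type $s$} if $M_j=BA^j(j!)^s$ with $A,B\ge1$.
\end{definition}

\begin{theorem}[Denjoy--Carleman, see {\cite[Section 1.3]{Hor83}}]\label{thm:dc}
Let $(N_j)$ be positive and log-convex, and consider the smooth functions of one variable with $|q^{(j)}|\le N_j$ for all $j\ge0$. If $\sum N_{j-1}/N_j=\infty$, then such a function on an interval is zero whenever it vanishes to infinite order at a point. If the sum is finite, then there is such a function on $\R$ that is non-negative, compactly supported and not zero.
\end{theorem}

\subsection{Probability Distributions}

Let $\cP_d(\bM)$ be the set of probability distributions whose density with respect to $\gamma$ lies in $\cS_d(\bM)$. Let $\Phi:\R^d\to(0,1)^d$ apply the Gaussian distribution function to each coordinate.

\begin{proposition}[Examples]\label{prop:examples}
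Let $A\ge1$ and $0<\sigma<1$.
\begin{enumerate}
\item[(a)] Any mixture of the Gaussians $\cN(\theta,I)$, $|\theta|\le A$, lies in $\cP_d(\bM)$ for $M_j=e^{A^2/2}A^j$.
\item[(b)] Let $X$ have any density $q\in L^2(\gamma)$, and let $\xi\sim\gamma$ be independent of $X$. The law of $\sqrt{1-\sigma^2}X+\sigma\xi$ lies in $\cP_d(\bM)$ for $M_j=\|q\|_2\,\sigma^{-j}\sqrt{j!}$.
\item[(c)] Let $X$ have density proportional to $e^f$ on $(0,1)^d$, where $|D^jf|\le A^jj!$ for all $j\ge1$. The law of $\Phi^{-1}(X)$ lies in $\cP_d(\bM)$ for $M_j=e^{A^2+1}(2A+1)^jj!$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:examples}. The map $\Phi^{-1}$ turns volume into Gaussian measure and preserves total variation. By (c), our upper bounds for known sets therefore apply to log-densities on the cube, truncated to any set of volume at least $\alpha$.

\section{Single Dimensional Densities}

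This section contains the one-variable interpolation rule that we will apply on each needle. It also shows the limits of extrapolation, which are already visible on the line. The proofs are in Appendix~\ref{app:one}.

\subsection{Identifying the Sufficient Number of Nodes}

For a smooth function $q:\R\to\R$, define
\[
\|q\|_*^2=\sum_{j\ge0}2^{-j-1}\,\frac{\|q^{(j)}\|_2^2}{M_j^2}.
\]
The square of this norm is additive over the derivatives, which will let us average it over needles.

\begin{lemma}[Interpolation with Bounded Coefficients]\label{lem:interp}
Let $\bM$ be quasi-analytic, $1\le r\le R$ and $0<\delta<1$. There is an integer $k\ge1$ with the following property. For each $\kappa\in(0,1]$ there are $\Lambda\ge1$ and measurable coefficients $c_i=c_i(t;t_1,\dots,t_k)\in[-\Lambda,\Lambda]$ such that
\begin{equation}\label{eq:interp}
\psi(t)\Big|q(t)-\sum_{i=1}^kc_i\,q(t_i)\Big|\le\delta\|q\|_*
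\end{equation}
for all smooth $q$, all $|t|\le R$, and all $t_1,\dots,t_k\in[-r,r]$ at pairwise distances at least $\kappa$. The coefficients can be read from a finite table. In two cases they are given by explicit formulas.
\begin{enumerate}
\item[(a)] If $5e^{r^2/4}(4R)^kM_{k+1}/k!\le\delta$, then this $k$ works, with $\Lambda=1+(4R/\kappa)^{k-1}/(k-1)!$.
\item[(b)] If $\bM$ has type $1$, then $k=\lceil e^{4\pi AR}\log(21AB/\delta)\rceil$ works, with $\Lambda=e^{R^2/4}(2/\kappa)^k$.
\end{enumerate}
\end{lemma}

\subsection{The Limits of Extrapolation}

\begin{theorem}[Lower Bounds]\label{thm:limits}
Fix $\alpha\in(0,1)$ and $d\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $\bM$ is not quasi-analytic and $M_0>1$. Then there are a set $S$ with $\gamma(S)\ge\alpha$ and distributions $P\ne Q$ in $\cP_d(\bM)$ with $P_S=Q_S$.
\item[(b)] Suppose that $\bM$ has type $0$ and $B\ge2$. There is a set $S$ with $\gamma(S)\ge\alpha$ such that the following holds as $\eps\to0$. For some set $E$, estimating $P(E)$ to within $\eps$, with probability $9/10$ for every $P\in\cP_d(\bM)$, requires $\eps^{-4+o(1)}$ samples of $P_S$.
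\end{enumerate}
\end{theorem}

\section{Multi-Dimensional Densities}

We now state the main theorem. It is linear in $p$, and $p$ need not be a density.

\begin{theorem}[Dimension-Free Statistical Taylor Theorem]\label{thm:main}
Let $\bM$ be quasi-analytic and $\alpha,\eps\in(0,1/2]$. There are a number $W=W(\bM,\alpha,\eps)\ge1$ and a randomized algorithm \textsc{Untruncate} with the following properties, for every $d$ and every measurable $S\subseteq\R^d$ with $\gamma(S)\ge\alpha$.

Given $y\in\R^d$ and a membership oracle for $S$, the algorithm runs in time $\poly(d,W,M_1,1/\alpha,1/\eps)$. It returns $x\in\R^d$ and $w\in[-W,W]$, with $w=0$ if $y\notin S$. If $y\sim\gamma$, then $x\sim\gamma$ and
\begin{equation}\label{eq:main}
\Big|\E[p(y)\,w\,\phi(x)]-\int p\phi\,d\gamma\Big|\le\eps\|\phi\|_4
\qquad\text{for all }p\in\cS_d(\bM),\ \phi\in L^4(\gamma).
\end{equation}
In particular, if $P\in\cP_d(\bM)$, then $P(S)\ge1/(2W)$, and on input $y\sim P_S$,
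\begin{equation}\label{eq:main2}
\big|P(S)\,\E[w\,\phi(x)]-\E_P[\phi]\big|\le\eps\|\phi\|_4 .
\end{equation}
For $\bM$ of type $s$, with $A,B,\alpha$ fixed and $\eps\to0$, one can take
\[
W=\eps^{-1-o(1)}\ \ (s=0),\qquad
W=\eps^{-O(\log\log(1/\eps))}\ \ (s=\tfrac12),\qquad
W=\exp\big(e^{O(\sqrt{\log(1/\eps)})}\big)\ \ (s=1).
\]
\end{theorem}

For these three types the algorithm is explicit. For a general quasi-analytic sequence it has the table of Lemma~\ref{lem:interp} built in. That table depends only on $(\bM,\alpha,\eps)$, and we enlarge $W$ so that it also bounds the size of the table.

\subsection{Finding a Line -- The Algorithmic Needle Lemma}

\noindent\textbf{Algorithm} \textsc{Needle}$(y,S,\eta,\zeta)$. Set $h=\zeta^2\eta^2/(3d)$, $a=0$ and $\Sigma=I$. While $\Sigma$ has at least two eigenvalues larger than $\eta^2$, repeat the following steps.
\begin{enumerate}
\item Let $\Pi$ be the orthogonal projection onto the plane spanned by eigenvectors for the two largest eigenvalues of $\Sigma$. Let $\hat b$ be the average of $\1_S(a+\Sigma^{1/2}z)\,\Pi z$ over $\lceil1/h\rceil$ fresh draws $z\sim\gamma$.
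\item Choose a unit vector $\theta$ in that plane with $\langle\theta,\hat b\rangle=0$.
\item Draw $\xi\sim\cN(0,1)$ and set $\omega=\sqrt h\,\langle\theta,\Sigma^{-1/2}(y-a)\rangle+\sqrt{1-h}\,\xi$.
\item Replace $(a,\Sigma)$ by $\big(a+\sqrt h\,\omega\,\Sigma^{1/2}\theta,\ \Sigma-h\,\Sigma^{1/2}\theta\theta^\top\Sigma^{1/2}\big)$.
\end{enumerate}
Return the Gaussian $G=\cN(a,\Sigma)$.

\begin{lemma}[Algorithmic Needle Decomposition]\label{lem:needle}
Let $S\subseteq\R^d$ be measurable and $\eta,\zeta\in(0,1]$. On every input, \textsc{Needle} makes $O(d^3\zeta^{-4}\eta^{-6})$ membership queries and runs in time $\poly(d,1/\eta,1/\zeta)$. Its output satisfies $0\prec\Sigma\preceq I$, and at most one eigenvalue of $\Sigma$ exceeds $\eta^2$. If $y\sim\gamma$, then
\begin{enumerate}
\item[(i)] the conditional law of $y$ given $G$ is $G$;
\item[(ii)] $\E\,(G(S)-\gamma(S))^2\le\zeta^2$.
\end{enumerate}
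\end{lemma}

The proof is in Appendix~\ref{app:needle}. The lemma assumes no regularity of $S$.

\subsection{Computing the Weights}

Set
\[
\beta=\frac13\Big(\frac{\eps}{3M_0}\Big)^4,\qquad
r=\sqrt{2\log\frac8\alpha},\qquad
R=\sqrt{2\log\frac8{\alpha\beta}},\qquad
\delta=\frac{\eps}{3\sqrt{2R}} .
\]
Take $k$ from Lemma~\ref{lem:interp}, and take $\Lambda$ from the same lemma with $\kappa=\alpha/(8k)$. Finally set
\[
m=k\Big\lceil\frac8\alpha\log\frac k\beta\Big\rceil,\qquad
W=m\Lambda,\qquad
\eta=\frac{\eps}{9WM_1},\qquad
\zeta=\frac{\alpha\sqrt\beta}{2}.
\]
None of these numbers depends on $d$.

\medskip
\noindent\textbf{Algorithm} \textsc{Untruncate}$(y,S)$.
\begin{enumerate}
\item Compute $G=\cN(a,\Sigma)$ by \textsc{Needle}$(y,S,\eta,\zeta)$. Let $\sigma^2$ be the largest eigenvalue of $\Sigma$, with unit eigenvector $v$.
\item Choose $J$ uniformly from $\{1,\dots,m\}$ and set $y_J=y$. Draw $x$ and the points $y_i$, $i\ne J$, independently from $G$. Put $t=\langle x-a,v\rangle/\sigma$ and $t_i=\langle y_i-a,v\rangle/\sigma$.
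\item Scan $i=1,\dots,m$. Keep $i$ if $y_i\in S$, $|t_i|\le r$, and $t_i$ is at distance at least $\kappa$ from all previously kept values. Stop when $k$ indices have been kept.
\item Let $\cE$ be the event that $k$ indices were kept and $|t|\le R$. On $\cE$, give each kept index $i$ its coefficient $c_i$ from Lemma~\ref{lem:interp}, for the point $t$ and the kept nodes. In all other cases set $c_i=0$. Return $x$ and $w=mc_J$.
\end{enumerate}

\subsection{Putting Everything Together -- The Proof of Theorem~\ref{thm:main}}

The running time follows from Lemma~\ref{lem:needle}. By construction $|w|\le W$, and $w=0$ when $y\notin S$.

Let $y\sim\gamma$ and $\|\phi\|_4=1$. By Lemma~\ref{lem:needle}(i), conditionally on $(G,J)$ the points $x,y_1,\dots,y_m$ are independent with law $G$. Hence each of them has law $\gamma$, and $(G,x,y_1,\dots,y_m)$ is independent of $J$. Averaging over $J$ gives
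\begin{equation}\label{eq:symmetry}
\E[p(y)\,w\,\phi(x)]=\E\Big[\1_{\cE}\,\phi(x)\sum_{i=1}^mc_i\,p(y_i)\Big].
\end{equation}
We compare this with $\E[p(x)\phi(x)]$ in three steps.

\smallskip
\noindent\textbf{The event $\cE$ is likely.} By Lemma~\ref{lem:needle}(ii), $G(S)<\alpha/2$ has probability at most $4\zeta^2/\alpha^2=\beta$. Fix $G$ with $G(S)\ge\alpha/2$. Each $t_i$ is a standard Gaussian, so $\Pr[|t_i|>r]\le\alpha/4$. While the scan continues, the next index is therefore kept with conditional probability at least $\alpha/2-\alpha/4-k\kappa=\alpha/8$. Split the indices into $k$ blocks of equal length. The scan passes through a given block without keeping an index with probability at most $\beta/k$. So it keeps fewer than $k$ indices with probability at most $\beta$. Also $\Pr[|t|>R]\le\beta$. Thus $\Pr[\cE^c]\le3\beta$, and H\"older's inequality gives
\begin{equation}\label{eq:err1}
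\E[\1_{\cE^c}|p(x)\phi(x)|]\le(3\beta)^{1/4}M_0=\eps/3 .
\end{equation}

\smallskip
\noindent\textbf{The needle can be replaced by a line.} Given $G$, draw $z\sim\cN(0,\Sigma-\sigma^2vv^\top)$ independently of everything else, and define
\[
q(u)=p(a+\sigma uv+z),\qquad u\in\R .
\]
We can write $x=a+\sigma tv+z'$, where, given $(G,t)$, the vectors $z$ and $z'$ are independent with the same law. Their covariance is at most $\eta^2I$. The Poincar\'e inequality, applied conditionally on $(G,t)$, gives
\[
\E(p(x)-q(t))^2\le2\eta^2\,\E|\nabla p(x)|^2\le2\eta^2M_1^2 .
\]
The same bound holds for each $p(y_i)-q(t_i)$. Since $\|\phi\|_2\le1$ and $|c_i|\le\Lambda$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:err2}
\E\Big[|\phi(x)|\Big(|p(x)-q(t)|+\sum_i|c_i|\,|p(y_i)-q(t_i)|\Big)\Big]\le(1+m\Lambda)\sqrt2\,\eta M_1\le\eps/3 .
\end{equation}

\smallskip
\noindent\textbf{Interpolation on the line is accurate.} For an independent $u\sim\cN(0,1)$, the point $a+\sigma uv+z$ has law $\gamma$. Since $q^{(j)}(u)=\sigma^j\partial_v^jp(a+\sigma uv+z)$ and $\sigma\le1$, we have $\E\|q^{(j)}\|_2^2\le M_j^2$ for all $j$. Hence $\E\|q\|_*^2\le1$. Conditionally on $(G,z,y_1,\dots,y_m)$, the variable $t$ has density $\psi^2$. Integrating the square of \eqref{eq:interp} over $|t|\le R$ gives
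\begin{equation}\label{eq:err3}
\E\Big[\1_{\cE}\Big(q(t)-\sum_ic_i\,q(t_i)\Big)^2\Big]\le2R\delta^2=(\eps/3)^2 .
\end{equation}
Now \eqref{eq:main} follows from \eqref{eq:symmetry}--\eqref{eq:err3} and one more use of Cauchy--Schwarz.

\smallskip
If $p$ is the density of $P$, then \eqref{eq:main} with $\phi=1$ gives $1/2\le\E[p(y)w]\le W\,P(S)$. Because $w$ vanishes outside $S$, the expectation in \eqref{eq:main} equals $P(S)$ times the expectation of $w\phi(x)$ on input $y\sim P_S$. This is \eqref{eq:main2}.

\smallskip
\noindent\textbf{The size of $W$.} Let $L=\log(1/\eps)$. Then $r=O(1)$, $R=\Theta(\sqrt L)$, $\log(1/\delta)=(1+o(1))L$, and $m=O(k(L+\log k))$. In case (a) of Lemma~\ref{lem:interp}, the inequality $k^k\le e^kk!$ gives $\Lambda\le(90R/\alpha)^k$.

For $s=0$, the condition in (a) holds once $O(1)\cdot(4eAR/k)^k\le\delta$. This is true for some $k=(2+o(1))L/\log L$, and then $\log\Lambda\le(1+o(1))L$. For $s=1/2$, it holds once $O(\sqrt k)\cdot(4AR\sqrt{e/k})^k\le\delta$. This is true for some $k=O(L)$, and then $\log\Lambda=O(L\log L)$. For $s=1$, case (b) gives $k=e^{O(\sqrt L)}$ and $\log\Lambda=e^{O(\sqrt L)}$. \qed

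\section{Learning from Truncated Samples}\label{sec:learning}

In this section $\bM$ is quasi-analytic, $\alpha\le1/2$ and $\gamma(S)\ge\alpha$. Except in Section~\ref{sec:unknown}, the learner has a membership oracle for $S$. Omitted proofs are in Appendix~\ref{app:learning}.

\subsection{Transferring Algorithms and Sample Bounds}

A statistical query of tolerance $\tau$ asks for $\E_P[\phi]$ to within $\tau$, for a function $\phi:\R^d\to[-1,1]$ \cite{Kea98}.

\begin{theorem}[Simulating Statistical Queries]\label{thm:sq}
Let $P\in\cP_d(\bM)$, $\tau,\beta\in(0,1)$ and $W=W(\bM,\alpha,\tau/8)$. Any $N$ fixed queries of tolerance $\tau$ can be answered, with probability $1-\beta$, from $O(W^2\tau^{-2}\log(2N/\beta))$ samples of $P_S$. If the queries are adaptive, $N$ times as many samples suffice. Each sample costs one call of \textsc{Untruncate} and evaluations of the queries.
\end{theorem}

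\begin{proof}
Put $\eps=\tau/8$. Let $e_\phi$ and $e_1$ be the empirical means of $w\phi(x)$ and $w$. By Hoeffding's inequality, we may assume that all of them are within $\eps$ of their expectations. Then \eqref{eq:main2} gives $|P(S)e_\phi-\E_P\phi|\le2\eps$ and $|P(S)e_1-1|\le2\eps\le1/2$. Hence $|e_\phi/e_1-\E_P\phi|\le8\eps$. For adaptive queries, use fresh samples for each query.
\end{proof}

For type $0$, a query costs $\tau^{-4-o(1)}$ samples, which matches Theorem~\ref{thm:limits}(b). In this case a polynomial-time algorithm with inverse polynomial tolerance remains a polynomial-time algorithm.

\begin{remark}[Distortion of Conditioning]
Let $P,Q\in\cP_d(\bM)$ and $\eps\le1/4$, and suppose that $\dtv(P_S,Q_S)\le\eps/(2W(\bM,\alpha,\eps))$. The exact means under $Q_S$ can serve as $e_\phi$ and $e_1$ for both $P$ and $Q$, so $\dtv(P,Q)\le8\eps$. For type $0$ this reads $\dtv(P,Q)\le\dtv(P_S,Q_S)^{1/2-o(1)}$, uniformly in $d$. It is an analogue, for non-polynomial densities, of the main lemma of \cite{DKTZ21}.
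\end{remark}

The next theorem applies to all learners, whether or not they use statistical queries. It concerns sample size only.

\begin{theorem}[Truncation Costs a Dimension-Free Factor]\label{thm:class}
Let $\eps\in(0,1)$ and $W=W(\bM,\alpha,\eps/8)$. Suppose that a class $\mathcal C\subseteq\cP_d(\bM)$ can be learned to accuracy $\eps$ from $n\ge1$ untruncated samples. Then it can be learned to accuracy $8\eps$ from $O(W^2\eps^{-2}\log(2M_0))\cdot n$ samples truncated to $S$.
\end{theorem}

\subsection{Estimating the Density}

\begin{theorem}[Non-parametric Estimation]\label{thm:estimation}
Let $\eps\in(0,1/2]$.
\begin{enumerate}
\item[(a)] The class $\cP_d(\bM)$ can be learned to accuracy $\eps$ from truncated samples, with sample size and running time $C(\bM,\alpha,\eps)\cdot d^{O(M_1^2/\eps^2)}$.
\item[(b)] If $M_0\ge36$, $\eps\le10^{-4}$ and $d$ is large enough in terms of $\eps$, then $d^{\Omega(1/\eps^2)}$ samples are necessary, even for $S=\R^d$.
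\end{enumerate}
\end{theorem}

\subsection{Handling Unknown Survival Sets}\label{sec:unknown}

Without an oracle, some restriction on $S$ is needed, even for Gaussians \cite{DGTZ18}. We assume that for some $\Gamma\ge1$, all $\rho\in(0,1)$, and $\rho$-correlated standard Gaussians $x,x'$,
\begin{equation}\label{eq:ns}
\Pr[\1_S(x)\ne\1_S(x')]\le\Gamma\sqrt{1-\rho}.
\end{equation}
This holds with $\Gamma$ of the order of one plus the Gaussian surface area of $S$ \cite{Led94,KOS08}.

\begin{theorem}[Unknown Truncation]\label{thm:unknown}
Let $d\ge2$ and $\eps\in(0,1/2]$, and let $S$ satisfy \eqref{eq:ns}. Given $\Gamma$ and samples of $P_S$ alone, every $P\in\cP_d(\bM)$ can be learned to accuracy $\eps$ in time $d^{C\Gamma^2}$, where $C=C(\bM,\alpha,\eps)$. For type $0$ with $A,B,\alpha$ fixed, $C=\poly(1/\eps)$.
\end{theorem}

As in \cite{KTZ19}, we first estimate the Hermite expansion of the truncated density. We do not have to learn $S$. It is enough to find a set of non-trivial measure that lies almost entirely inside $S$.

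\appendix

\section{Examples of Smooth Distributions}\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) The density is an average of the functions $e^{\langle\theta,x\rangle-|\theta|^2/2}$, whose $L^2(\gamma)$ norms are $e^{|\theta|^2/2}$. Hence $\|p\|_2\le e^{A^2/2}$ and $|D^jp|\le A^jp$.

(b) The density is $p=T_\rho q$ with $\rho^2=1-\sigma^2$. The binomial theorem gives $\binom nj\rho^{2(n-j)}\sigma^{2j}\le1$. By \eqref{eq:parseval},
\[
\big\|\,|D^jp|\,\big\|_2^2\le\sum_nj!\binom nj\rho^{2n}\|q_n\|_2^2\le j!\,\sigma^{-2j}\|q\|_2^2 .
\]

(c) The density is $p=e^g/\int e^gd\gamma$ with $g=f\circ\Phi$. The function $g$ is $A$-Lipschitz. Gaussian concentration gives $\int e^{2(g-\E g)}d\gamma\le e^{2A^2}$, so $\|p\|_2\le e^{A^2}$ by Jensen's inequality.

The Gaussian density has modulus at most $1$ on the strip $|\mathrm{Im}\,z|\le1$. By Cauchy's estimate, its derivative of order $j-1$ is at most $(j-1)!$ on $\R$. So for a unit vector $v$, every non-constant Taylor coefficient of the curve $t\mapsto\Phi(x+tv)$ has Euclidean norm at most $1$. By the chain rule and Banach's theorem, the Taylor coefficients of $g(x+tv)-g(x)$ are bounded in absolute value by those of
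\[
F(t)=\sum_{j\ge1}A^j\Big(\frac t{1-t}\Big)^j=\frac{At}{1-(A+1)t}.
\]
The coefficients of $p(x+tv)/p(x)$ are then bounded by those of $e^{F(t)}$. Since $F(1/(2A+1))=1$, we obtain $|D^jp|\le e(2A+1)^jj!\,p$.
\end{proof}

\section{Missing Proofs for Single Dimensional Densities}\label{app:one}

\subsection{Proof of Lemma~\ref{lem:interp}}

We may assume that $\|q\|_*\le1$. Let $I=[t-1,t]$ if $t\ge0$, and $I=[t,t+1]$ otherwise. On $I$ we have $\psi\ge e^{-1/4}\psi(t)$. For a smooth function $g$, the bound $|g(t)|\le\int_I(|g|+|g'|)$ therefore gives $\psi(t)|g(t)|\le e^{1/4}(\|g\|_2+\|g'\|_2)$. Since $\|q^{(j)}\|_2\le2^{(j+1)/2}M_j$, it follows that
\begin{equation}\label{eq:pointwise}
\psi(t)\,|q^{(j)}(t)|\le5\cdot2^jM_{j+1}\qquad\text{for all }t\in\R,\ j\ge0 .
\end{equation}

\noindent\textbf{Case (a).} Take the Lagrange coefficients $c_i=\prod_{l\ne i}(t-t_l)/(t_i-t_l)$. If the nodes are in increasing order, the denominator has absolute value at least
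\[
\kappa^{k-1}(i-1)!\,(k-i)!\ge(\kappa/2)^{k-1}(k-1)!\,.
\]
The numerator is at most $(2R)^{k-1}$, so $|c_i|\le\Lambda$. The interpolation error is $q^{(k)}(u)\prod_i(t-t_i)/k!$ for some $u$ in the convex hull of $t$ and the nodes. Since $u^2\le t^2+r^2$, we have $\psi(t)\le e^{r^2/4}\psi(u)$. By \eqref{eq:pointwise}, the left side of \eqref{eq:interp} is at most $5e^{r^2/4}(4R)^kM_{k+1}/k!$.

\medskip
\noindent\textbf{Case (b).} Now \eqref{eq:pointwise} reads $\psi(t)|q^{(j)}(t)|\le5AB(2A)^j(j+1)!$. So $q$ extends holomorphically to the strip $|\mathrm{Im}\,z|<1/(2A)$. For $|u|\le1/(4A)$, its Taylor series at $t$ gives
\[
\psi(t)|q(t+\mathrm iu)|\le5AB\sum_{j\ge0}(j+1)2^{-j}=20AB .
\]
Also $|\psi(t+\mathrm iu)|=e^{u^2/4}\psi(t)$. Thus $F=q\psi$ satisfies $|F|\le21AB$ on the strip $|\mathrm{Im}\,z|<1/(4A)$.

We use the classical interpolation formula based on a Blaschke product. Let $T(z)=\tanh(\pi Az)$. The map $z\mapsto T(z-t)$ takes this strip conformally onto the unit disc. It sends $t$ to $0$ and $t_i$ to $a_i=T(t_i-t)$. Let $\widetilde F$ be $F$ in the new coordinate, and let $\mathcal B(w)=\prod_i(w-a_i)/(1-a_iw)$. Suppose that $t$ is not a node. Integrate $\widetilde F(w)/(w\mathcal B(w))$ over circles whose radii tend to $1$. The residue theorem gives
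\[
\Big|F(t)-\sum_ib_iF(t_i)\Big|\le21AB\,|\mathcal B(0)|,
\qquad
b_i=-\frac{\mathcal B(0)}{a_i\mathcal B'(a_i)}=(1-a_i^2)\prod_{l\ne i}\frac{T(t-t_l)}{T(t_i-t_l)} .
\]
The last equality is the subtraction formula for $\tanh$. If $t$ is a node, the last expression for $b_i$ makes the error zero.

We have $|\mathcal B(0)|\le\tanh(2\pi AR)^k\le\exp(-ke^{-4\pi AR})$. Hence \eqref{eq:interp} holds with $c_i=b_i\psi(t_i)/\psi(t)$. Finally $|T(t_i-t_l)|\ge\kappa/2$, so $|c_i|\le e^{R^2/4}(2/\kappa)^k$.

\medskip
\noindent\textbf{The general case.} Let $N_j=5\cdot2^jM_{j+1}/\psi(R)$. This sequence is log-convex and $\sum N_{j-1}/N_j=\infty$. Let $\cU$ be the set of smooth functions on $[-R,R]$ with $|q^{(j)}|\le N_j$ for all $j$. It is convex, symmetric and compact in $C^\infty[-R,R]$. By \eqref{eq:pointwise}, it contains the restriction of $q$.

We claim that for some $k$, every member of $\cU$ with $k$ distinct zeros has supremum norm less than $\delta/2$. Otherwise there are $q_k\in\cU$ with $k$ zeros and norm at least $\delta/2$. Each $q_k$ has at least $\lfloor\sqrt k\rfloor$ zeros in some interval of length $2R/\lfloor\sqrt k\rfloor$. Along a subsequence, these intervals shrink to a point and $q_k$ converges to a non-zero member of $\cU$. By Rolle's theorem, the limit vanishes to infinite order at that point. This contradicts Theorem~\ref{thm:dc}.

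Fix this $k$ and an admissible configuration $(t;t_1,\dots,t_k)$. The set $\{(q(t),q(t_1),\dots,q(t_k)):q\in\cU\}$ is compact, convex and symmetric, and it does not contain $(\delta/2,0,\dots,0)$. A strictly separating linear functional has a positive first coefficient. Dividing by it, we get numbers $c_i$ with $|q(t)-\sum c_iq(t_i)|<\delta/2$ for all $q\in\cU$. The members of $\cU$ are $N_1$-Lipschitz, so the same $c_i$ give error at most $\delta$ on an open box of configurations. Finitely many such boxes cover the compact set of admissible configurations. The boxes and their coefficients form the table, and its entries determine $\Lambda$. Since $\psi\le1$, \eqref{eq:interp} follows. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}

It suffices to treat $d=1$, since we can append independent Gaussian coordinates.

(a) By Theorem~\ref{thm:dc}, there is a non-zero, compactly supported $g\ge0$ with $|g^{(j)}|\le M_j$ for all $j$. Translate it so that the complement $S$ of its support has $\gamma(S)\ge\alpha$. Let $Q=\gamma$, and let $P$ have density proportional to $1+cg$. For small $c>0$, both lie in $\cP_1(\bM)$. They are different, and $P_S=Q_S$.

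(b) Let $S=[-r,r]$ with $\gamma(S)\ge\alpha$. For odd $k\ge3$, let $g(t)=\sin^k(t/k)$. This is a trigonometric polynomial with frequencies in $[-1,1]$, and its coefficients have absolute sum $1$. So $|g^{(j)}|\le1$ for all $j$. As $g$ is odd, the functions $1\pm g/2$ are densities of distributions $P^\pm\in\cP_1(\bM)$. For $E=[\sqrt k,\sqrt k+1]$,
\[
P^+(E)-P^-(E)=\int_Eg\,d\gamma\ge\Big(\frac2{\pi\sqrt k}\Big)^k\frac{e^{-2k}}{\sqrt{2\pi}}\ge k^{-k/2}e^{-4k}.
\]
Take the largest odd $k$ for which the right side exceeds $2\eps$. Then $k\log k=(2+o(1))\log(1/\eps)$, and an estimator of $P(E)$ distinguishes $P^+$ from $P^-$.

The truncated distributions have densities $1\pm g/2$ with respect to $\gamma_S$, and $|g|\le(r/k)^k$ on $S$. Their $\chi^2$-divergence is at most $2(r/k)^{2k}=\eps^{4-o(1)}$. Distinguishing them requires $\eps^{-4+o(1)}$ samples. \qed

\section{Missing Proofs for Multi-Dimensional Densities}\label{app:needle}

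\begin{proof}[Proof of Lemma~\ref{lem:needle}]
An iteration replaces $\Sigma$ by $\Sigma^{1/2}(I-h\theta\theta^\top)\Sigma^{1/2}$. Since $h<1$, the relation $0\prec\Sigma\preceq I$ is preserved. The trace decreases by $h\,\theta^\top\Sigma\theta>h\eta^2$, because $\theta$ lies in the span of two eigenvectors whose eigenvalues exceed $\eta^2$. So there are at most $d/(h\eta^2)$ iterations, each with $\lceil1/h\rceil$ queries. This proves the deterministic claims.

Now let $y\sim\gamma$. Let $\mathcal F_i$ be generated by the draws of Step 1 and the observations $\omega$ in the first $i$ iterations. Let $G_i$ be the Gaussian held after $i$ iterations, kept constant after termination.

We show by induction that $y$ has conditional law $G_i$ given $\mathcal F_i$. Suppose this holds for $G_i=\cN(a,\Sigma)$. Steps 1 and 2 do not look at $y$. So $Y=\Sigma^{-1/2}(y-a)$ is still a standard Gaussian after we also condition on those steps. The observation $\omega$ is then a standard Gaussian whose covariance with $Y$ is $\sqrt h\,\theta$. Given $\omega$, the law of $Y$ is $\cN(\sqrt h\,\omega\theta,\ I-h\theta\theta^\top)$. This is the update of Step 4, which completes the induction. The output $G$ is measurable with respect to the last $\mathcal F_i$, so (i) follows.

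In particular, $\mu_i=G_i(S)=\Pr[y\in S\mid\mathcal F_i]$ is a martingale with $\mu_0=\gamma(S)$. To bound an increment, condition on $\mathcal F_i$ and on Steps 1 and 2. Put $u=\langle\theta,Y\rangle$ and $g(u)=\Pr[y\in S\mid u]$. The observation $\omega$ depends on $y$ only through $u$, and $(u,\omega)$ are $\sqrt h$-correlated standard Gaussians. Hence $\mu_{i+1}=(T_{\sqrt h}\,g)(\omega)$, while $\mu_i=\E g(u)$. Let $g_n$ denote the Hermite components of $g$. Since $0\le g\le1$, the conditional second moment of the increment is
\[
\sum_{n\ge1}h^n\|g_n\|_2^2\le h\,\big(\E[u\,g(u)]\big)^2+h^2/4 .
\]
Let $b=\int\1_S(a+\Sigma^{1/2}z)\,\Pi z\,d\gamma(z)$. Then
\[
\E[u\,g(u)]=\langle\theta,b\rangle=\langle\theta,b-\hat b\rangle .
\]
The vector $\hat b$ averages at least $1/h$ independent vectors with mean $b$ and second moment at most $2$. So $\E[\,|b-\hat b|^2\mid\mathcal F_i]\le2h$. It follows that $\E(\mu_{i+1}-\mu_i)^2\le3h^2$. Martingale increments are orthogonal, and therefore
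\[
\E\,(G(S)-\gamma(S))^2\le\frac d{h\eta^2}\cdot3h^2=\zeta^2 .\qedhere
\]
\end{proof}

\section{Missing Proofs for Learning from Truncated Samples}\label{app:learning}

We use two standard observations. First, suppose that $p$ is a density, $Z>0$ and $\|Zg-p\|_1\le\eps<1$. Taking the positive part does not increase this distance, and normalizing at most doubles it. So the distribution with density proportional to $\max(g,0)$ is within $\eps$ of $P$ in total variation. The learner does not need to know $Z$.

Second, a density $p$ with $\|p\|_2\le M_0$ has Kullback--Leibler divergence at most $2\log M_0$ from $\gamma$. Suppose that $N$ such distributions are at pairwise total variation distance more than $2\eps$, and can be learned to accuracy $\eps$ from $n\ge1$ samples. Fano's inequality then gives
\begin{equation}\label{eq:fano}
\log N\le\tfrac{10}9(2n\log M_0+\log2)\le3n\log(2M_0).
\end{equation}

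\subsection{Proof of Theorem~\ref{thm:class}}

Let $P_1,\dots,P_N$ be a maximal family in $\mathcal C$ with pairwise distances more than $2\eps$. Its size obeys \eqref{eq:fano}, and some member $P^*$ is within $2\eps$ of the unknown $P$. We use the minimum distance estimator of Yatracos \cite{Yat85}. By Theorem~\ref{thm:sq}, the stated number of samples gives estimates, with error at most $\eps$, of the $P$-probabilities of all the sets $\{p_i>p_j\}$.

Let $\Delta_i$ be the largest discrepancy between $P_i$ and these estimates, and output a member $\widehat P$ that minimizes $\Delta_i$. The discrepancy of $P^*$ is at most $3\eps$, so the same holds for $\widehat P$. The distance between $\widehat P$ and $P^*$ is attained on one of the sets, so it is at most $6\eps$. Hence $\dtv(\widehat P,P)\le8\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:estimation}}

\noindent\textbf{Upper Bound.} We achieve accuracy $3\eps$, which suffices after rescaling. Let $D=\lceil M_1^2/\eps^2\rceil$ and $p_{\le D}=\sum_{n\le D}p_n$. By \eqref{eq:parseval}, $\|p-p_{\le D}\|_2\le\eps$. Run \textsc{Untruncate} on $y\sim P_S$ with accuracy $3^{-D/2}\eps$, and let $W$ be its weight bound. Put $Z=P(S)$ and
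\[
g=\sum_{|\nu|\le D}\E[wH_\nu(x)]\,H_\nu .
\]
By \eqref{eq:main2} and \eqref{eq:hyper}, $|\int(Zg-p_{\le D})\phi\,d\gamma|\le\eps\|\phi\|_2$ for every polynomial $\phi$ of degree at most $D$. Hence $\|Zg-p_{\le D}\|_2\le\eps$.

Let $\hat g$ be obtained from $g$ by replacing the expectations with averages over $n$ samples. Since $x\sim\gamma$ when $y\sim\gamma$, the Cauchy--Schwarz inequality gives
\[
Z\,\E[w^2H_\nu(x)^2]\le W^2\,\E_{y\sim\gamma}[p(y)H_\nu(x)^2]\le W^2M_0\,3^D .
\]
So $\E\|Z\hat g-Zg\|_2^2\le W^2M_0(3d+3)^D/n$. With $n=\lceil10W^2M_0(3d+3)^D/\eps^2\rceil$, we have $\|Z\hat g-p\|_1\le3\eps$ with probability at least $9/10$. Output the density proportional to $\max(\hat g,0)$. The number $W$ does not depend on $d$, so the sample size and time are as claimed.

\medskip
\noindent\textbf{Lower Bound.} Let $K=\lfloor(200\eps)^{-2}\rfloor\ge2500$ and $N=\binom dK$. We let $d\to\infty$ with $K$ fixed. For $T\subseteq\{1,\dots,d\}$, write $x^T=\prod_{i\in T}x_i$. For signs $\xi=(\xi_T)_{|T|=K}$, put
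\[
g_\xi=\frac1{\sqrt{KN}}\sum_{|T|=K}\xi_Tx^T,\qquad p_\xi=\frac{(1+g_\xi)^2}{1+1/K}.
\]
Since $g_\xi$ has mean zero and $\|g_\xi\|_2^2=1/K$, each $p_\xi$ is a density.

We first show that at least half of these densities are smooth. Let $\xi$ be uniformly random, and let $\ell=|x|/\sqrt d$. Each fixed moment of $\ell$ under $\gamma$ tends to $1$. We have
\[
\sum_T(x^T)^2\le\frac{|x|^{2K}}{K!},\qquad
\sum_T|\nabla x^T|^2\le\frac{d\,|x|^{2K-2}}{(K-1)!},\qquad
N=(1+o(1))\frac{d^K}{K!}.
\]
The inequality $\E|\sum\xi_Tv_T|^4\le3(\sum|v_T|^2)^2$, valid for vectors $v_T$, then gives
\[
K^2\,\E\|g_\xi\|_4^4\le3+o(1),\qquad \E\|\nabla g_\xi\|_4^4\le3+o(1).
\]
For $2\le j\le K$ and $|v|=1$, we have $\partial_v^jx^T=j!\sum_{U\subseteq T,\,|U|=j}v^Ux^{T\setminus U}$. By Cauchy--Schwarz, $\sum_T(\partial_v^jx^T)^2\le C_K|x|^{2(K-j)}$. Thus $\partial_v^jg_\xi(x)$ is sub-Gaussian in $\xi$, with variance proxy $C_Kd^{-j}\ell^{2(K-j)}$. By Banach's theorem, $|D^jg_\xi(x)|$ is at most twice the maximum of $|\partial_v^jg_\xi(x)|$ over a $1/(2K)$-net of the unit sphere. Such a net can be chosen with at most $(1+4K)^d$ points. Therefore $\E_\xi|D^jg_\xi(x)|^4\le C_K'd^{2-2j}\ell^{4(K-j)}$, and the integral of this bound tends to $0$.

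By Markov's inequality, for large $d$ at least half of the sign vectors satisfy
\[
K^2\|g_\xi\|_4^4+\|\nabla g_\xi\|_4^4+4^{4K}\sum_{j=2}^K\big\|\,|D^jg_\xi|\,\big\|_4^4\le16 .
\]
Call these vectors good. For a good $\xi$, the $L^4$ norm of $|D^j(1+g_\xi)|$ is at most $3$ for $j\le1$, and at most $2\cdot4^{-K}$ for $j\ge2$. By the Leibniz rule, $\|\,|D^jp_\xi|\,\|_2$ is at most $36$ for $j\le2$, at most $2^j\cdot6\cdot4^{-K}\le6$ for $3\le j\le2K$, and zero for $j>2K$. So $p_\xi\in\cS_d(\bM)$.

A Hamming ball of radius $N/4$ contains at most a fraction $e^{-N/8}$ of all sign vectors. So there are at least $e^{N/8}/2$ good vectors at pairwise Hamming distance at least $N/4$. For two of them, $u=g_\xi-g_{\xi'}$ satisfies $\|u\|_2\ge K^{-1/2}$ and $\|u\|_4\le4K^{-1/2}$. H\"older's inequality gives $\|u\|_1\ge\|u\|_2^3/\|u\|_4^2\ge1/(16\sqrt K)$. Consequently
\[
\|p_\xi-p_{\xi'}\|_1\ge\tfrac12\big(2\|u\|_1-2/K\big)\ge\frac1{32\sqrt K}>4\eps .
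\]
By \eqref{eq:fano} with $36$ in place of $M_0$, learning requires $\Omega(N)=d^{\Omega(1/\eps^2)}$ samples. \qed

\subsection{Proof of Theorem~\ref{thm:unknown}}

We use the following form of Hermite estimation twice.

\begin{lemma}\label{lem:hermite}
Let $V\ge1$ and $\|u\|_2\le V$. Let $(x,w)$ be a random pair such that $\E[w\phi(x)]=\int u\phi\,d\gamma$ and $\E[w^2\phi(x)^2]\le V\|\phi\|_4^2$ for all polynomials $\phi$. Let $\rho,\delta\in(0,1)$ and $D=\lceil\log(V/\delta)/(1-\rho)\rceil$. From $\lceil100V(3d+3)^D/\delta^2\rceil$ independent copies of $(x,w)$, one can compute a polynomial $\hat u$ of degree $D$ such that $\|\hat u-T_\rho u\|_2\le2\delta$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
For $|\nu|\le D$, take the coefficient of $H_\nu$ to be $\rho^{|\nu|}$ times the empirical mean of $wH_\nu(x)$. The omitted part of $T_\rho u$ has norm at most $\rho^DV\le\delta$. By \eqref{eq:hyper}, the expected squared error in the remaining part is at most $\delta^2/100$.
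\end{proof}

We achieve accuracy $5\eps$, which suffices after rescaling. By Theorem~\ref{thm:main}, $Z=P(S)$ is at least $Z_0=1/(2W(\bM,\alpha,1/2))$. Put
\[
U=\frac{M_0}{Z_0},\qquad\alpha'=\frac1{16U^2},\qquad W=W(\bM,\alpha',\eps),\qquad\beta=\Big(\frac{\eps}{WM_0}\Big)^4 .
\]

\noindent\textbf{Finding a set inside $S$.} The density of $P_S$ is $u=p\1_S/Z$, and $\|u\|_2\le U$. By \eqref{eq:stability} and \eqref{eq:ns},
\[
Z\,\|u-T_\rho u\|_1\le\E|p(x)-p(x')|+M_0\Pr[\1_S(x)\ne\1_S(x')]^{1/2}\le3M_1\Gamma^{1/2}(1-\rho)^{1/4}.
\]
Choose $1-\rho=\Gamma^{-2}(\beta Z_0/(12M_1))^4$, so that $\|u-T_\rho u\|_1\le\beta/4$. Apply Lemma~\ref{lem:hermite} to the samples of $P_S$, with $w=1$, $V=U$ and $\delta=\beta/8$. It gives a polynomial $\hat u$ with $\|\hat u-u\|_1\le\beta/2$.

Let $\widehat S=\{\hat u\ge1/2\}$. Since $u=0$ outside $S$, we have $\gamma(\widehat S\setminus S)\le\beta$. The integral of $u$ over the complement of $\widehat S$ is at most $1/2+\beta/2\le3/4$. So $1/4\le\int_{\widehat S}u\,d\gamma\le U\gamma(\widehat S)^{1/2}$, that is, $\gamma(\widehat S)\ge\alpha'$.

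\medskip
\noindent\textbf{Extrapolating from that set.} Run \textsc{Untruncate} with the set $\widehat S$ on fresh samples $y\sim P_S$. Then $Z\,\E[w\phi(x)]=\E_{y\sim\gamma}[\1_S(y)p(y)w\phi(x)]$. The weight vanishes outside $\widehat S$. By H\"older's inequality, removing the factor $\1_S(y)$ changes this expectation by at most $WM_0\beta^{1/4}\|\phi\|_4=\eps\|\phi\|_4$. Together with \eqref{eq:main}, this gives
\[
\big|Z\,\E[w\phi(x)]-\E_P\phi\big|\le2\eps\|\phi\|_4 .
\]
The same change of measure shows that $|\E[w\phi(x)]|\le WU\|\phi\|_2$ and $\E[w^2\phi(x)^2]\le W^2U\|\phi\|_4^2$. So the functional $\phi\mapsto\E[w\phi(x)]$ is represented by a function $g$ with $\|g\|_2\le WU$ and $\|Zg-p\|_1\le2\eps$.

Take $1-\rho'=\eps^2/(2M_1^2)$. By \eqref{eq:stability}, $\|T_{\rho'}p-p\|_1\le\eps$, and hence $\|ZT_{\rho'}g-p\|_1\le3\eps$. Lemma~\ref{lem:hermite}, with $V=W^2U$ and $\delta=\eps$, gives a polynomial $\hat g$ with $\|Z\hat g-p\|_1\le5\eps$. Output the density proportional to $\max(\hat g,0)$.

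Both stages succeed with probability at least $0.98$. Both degrees are at most $\Gamma^2\poly(W,M_1,1/Z_0,1/\eps)$, and a membership query to $\widehat S$ is one evaluation of $\hat u$. This gives the time bound $d^{C\Gamma^2}$. For type $0$ we have $W=\eps^{-1-o(1)}$, so $C=\poly(1/\eps)$. \qed

\end{document}
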